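\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

{\large
\begin{center}
One monadic variable breaks the convergence law on sparse random graphs
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
}

\kern 1 cm

\begin{center}
{\bf Abstract}
\end{center}

We give a short, self-contained proof of the theorem of Egorova and Zhukovskii that $G(n,n^{-\alpha})$, $\alpha\in(0,1)$, does not obey the existential monadic second order convergence law. Our sentence has one monadic variable in the whole range of $\alpha$, whereas the original proof achieves this for $\alpha<\frac12$.

\kern 1 cm

\section{Introduction}
\label{intro}

A {\it first order} (FO) formula about graphs is built from adjacency and equality by means of Boolean connectives and quantifiers over vertices. {\it Monadic second order} (MSO) formulas may also quantify over sets of vertices. An MSO sentence is {\it existential} (EMSO) with $r$ monadic variables if it has the form $\exists X_1\ldots\exists X_r\,\varphi$, where $\varphi$ is a FO sentence that may use $X_1,\ldots,X_r$ as unary predicates; see~\cite{Libkin} for formal definitions. We write $G\models\phi$ when the graph $G$ satisfies $\phi$, and $G[X]$ for the subgraph of $G$ induced on a set $X$.

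In the random graph $G(n,p)$ on the vertex set $\{1,\ldots,n\}$, the edges appear independently, each with probability $p$. An event holds {\it a.a.s.} if its probability tends to $1$ as $n\to\infty$. The {\it convergence law} for a class of sentences asserts that ${\sf P}(G(n,p)\models\phi)$ has a limit for every $\phi$ in the class. The {\it zero-one law} asserts in addition that the limit is $0$ or $1$.

For $p=\frac12$, the FO zero-one law is due to Glebskii, Kogan, Liogon'kii and Talanov~\cite{Glebskii} and to Fagin~\cite{Fagin}. The convergence law was refuted for MSO by Kaufmann and Shelah~\cite{KS}, and for EMSO by Le Bars~\cite{LeBars}. It is now known that, for every constant $p\in(0,1)$, an EMSO counterexample needs only one monadic variable (Zhukovskii~\cite{Zh}) or, alternatively, only two FO variables (Akhmejanova and Zhukovskii~\cite{AZ}).

We are concerned with the {\it sparse} case $p=n^{-\alpha}$, $\alpha\in(0,1)$. Here the FO zero-one law holds exactly for irrational $\alpha$, by a theorem of Shelah and Spencer~\cite{SS}, while Tyszkiewicz~\cite{Tyszk} showed that the MSO convergence law fails for all $\alpha$. Egorova and Zhukovskii~\cite{EZ} proved that it fails already for EMSO. They use two constructions. The first one, for $\alpha<\frac12$, has one monadic variable and rests on a delicate second moment computation for large induced dominating subgraphs. The second one covers all $\alpha<1$ and has at least $15$ monadic variables. We replace both by a single elementary construction.\\

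The range of $\alpha$ cannot be extended to the right: for $\alpha\geq 1$, the convergence law holds even for MSO (see the references in~\cite[Section 1]{EZ}).

\section{The non-convergence result}
\label{result}

We prove the following statement.

\begin{theorem}
For every $\delta\in(0,1)$, there is an EMSO sentence $\phi$ with one monadic variable such that, for all $\alpha\in(0,1-\delta)$,
$$
\liminf_{n\to\infty}{\sf P}(G(n,n^{-\alpha})\models\phi)=0,\qquad
\limsup_{n\to\infty}{\sf P}(G(n,n^{-\alpha})\models\phi)=1.
$$
\label{main}
\end{theorem}

This contains both parts of~\cite[Theorem 1]{EZ}. Those parts provide a sentence with non-convergent probability for all $\alpha<\frac12-\delta$ (with one monadic variable) and for all $\alpha<1-\delta$ (with several).

The proof goes as follows. Inside the graph, we greedily grow an induced subgraph that records the numbers $0,1,\ldots,m$ together with their order and their binary digits. The sentence says that such a subgraph admits no further extension of a certain kind and that $\lfloor\log_2\log_2\log_2 m\rfloor$ is even. A non-extendable subgraph exists because the graph is finite. A.a.s.\ all small sets are extendable, so every non-extendable subgraph has $n^{\Omega(1)}\leq m<n$. For suitable $n$, these crude bounds determine the triple logarithm of $m$.

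The plan of growing a subgraph with long subdivided edges until it gets stuck, and then asking for the parity of a slowly growing parameter, is taken from~\cite[Section 2.2]{EZ}. Our Lemma~\ref{extension} is a variant of part 2(b) of Lemma 2 of that paper, which is derived there from Spencer's theorem on counting extensions~\cite{Spencer}; we prove it directly. Obtaining non-convergence from arithmetic on a small set goes back to~\cite{KS,SS} (see also~\cite{HS}), and the binary digit relation is Ackermann's~\cite{Ackermann}, familiar in finite model theory as BIT. The simplification has two sources. First, we never estimate the number of copies of a large graph, either from above or from below. Second, the products of trees used in~\cite{EZ} give way to a structure that is described by the rule for adding $1$ and can be read off from one vertex set.

\subsection{The graph process}
\label{process}

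Fix $\delta\in(0,1)$ and an integer $\ell\geq 5$ such that $(\ell-1)\delta\geq 2$. For integers $i,j\geq 0$, let $d_i(j)\in\{0,1\}$ be the coefficient of $2^i$ in the binary expansion of $j$.

For $b\in\{0,1\}$, an {\it arrow of type $b$ from $x$ to $y$} is the tree on $\ell+2$ vertices formed by a path $xw_1\ldots w_{\ell-1}y$ and one more edge $w_{1+b}w_{\ell}$ (Fig.~\ref{arrows}). We call $w_1,\ldots,w_{\ell}$ its {\it inner vertices}, and $w_{\ell}$ its {\it flag}. By an arrow in a graph we mean a subgraph of this form, not necessarily induced.

\begin{figure}[h!]
\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(340,48)
\put(10,15){\line(1,0){130}}
\multiput(10,15)(26,0){6}{\circle*{4}}
\put(36,15){\line(0,1){24}}
\put(36,39){\circle*{4}}
\put(7,2){$x$}\put(30,2){$w_1$}\put(137,2){$y$}\put(41,37){$w_5$}
\put(200,15){\line(1,0){130}}
\multiput(200,15)(26,0){6}{\circle*{4}}
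\put(252,15){\line(0,1){24}}
\put(252,39){\circle*{4}}
\put(197,2){$x$}\put(246,2){$w_2$}\put(327,2){$y$}\put(257,37){$w_5$}
\end{picture}
\end{center}
\caption{Arrows of types $0$ and $1$ from $x$ to $y$, for $\ell=5$.}
\label{arrows}
\end{figure}

Let $X$ be a set of vertices of a graph $G$. An arrow in $G$ between two vertices of $X$ is {\it $X$-free} if its inner vertices lie outside $X$, and every edge of $G[X\cup\{w_1,\ldots,w_{\ell}\}]$ incident with an inner vertex belongs to the arrow. The set $X$ is {\it blocked} if, for some distinct $x,y\in X$ and some $b\in\{0,1\}$, there is no $X$-free arrow of type $b$ from $x$ to $y$.

Suppose that $G$ is not complete. Start with $X=\{v_0,v_1\}$, where $v_0,v_1$ are distinct and non-adjacent. As long as $X$ is not blocked, make the following step, in which $v_j$ denotes the last of the vertices $v_0,v_1,\ldots$ chosen so far.
\begin{itemize}
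\item If some $v_i$, $i<j$, has not yet been joined to $v_j$, then join them: take an $X$-free arrow of type $d_i(j)$ from $v_i$ to $v_j$ and add its inner vertices to $X$.
\item Otherwise, add to $X$ a new vertex $v_{j+1}$ that has no neighbors in $X$. The flag of any $X$-free arrow is such a vertex.
\end{itemize}
Every step enlarges $X$, so the process stops, and the final set $X$ is blocked.

\subsection{The sentence}
\label{sentence}

Now let $X$ be an arbitrary set of vertices, and let $z\in X$. The {\it nodes} are $z$ and the vertices of degree at least $4$ in $G[X]$. A {\it link} is an arrow in $G[X]$ from a node to a node. Let $A$ be the set of nodes other than $z$. For $x,y\in A$, write $x\prec y$ if there is a link from $x$ to $y$, and $D(x,y)$ if there is a link of type $1$ from $x$ to $y$. We call $(X,z)$ a {\it counter} if it satisfies three conditions.
\begin{itemize}
\item $\mathrm{SIZE}$: every vertex of $X$ is a node or an inner vertex of a link, and there is at most one link from any node to any other node.
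\item $\mathrm{ORDER}$: $|A|\geq 5$, and $\prec$ is a strict linear order on $A$.
\item $\mathrm{NEXT}$: whenever $x,y,y'\in A$ and $y'$ is the immediate successor of $y$, the truth values of $D(x,y)$ and $D(x,y')$ differ if and only if $D(u,y)$ holds for all $u\prec x$.
\end{itemize}
Since arrows have a fixed number of vertices, these conditions are FO formulas in $X$ and $z$. For the same reason, there is a FO formula $\mathrm{BLOCKED}$ saying that $X$ is blocked.

The {\it value} of a counter is $m=|A|-1\geq 4$. There are $m+2$ nodes, so $\mathrm{SIZE}$ gives
\begin{equation}
|X|\leq (m+2)+\ell(m+2)(m+1)\leq\ell(m+2)^2.
\label{size}
\end{equation}
Identify $(A,\prec)$ with $(\{0,\ldots,m\},<)$. Then, for all $i,j\in A$,
\begin{equation}
D(i,j)\quad\Longleftrightarrow\quad d_i(j)=1.
\label{bit}
\end{equation}
Indeed, for $j=0$ both sides are false, as $D(i,0)$ would imply $i<0$. Adding $1$ to a number changes its $i$-th digit exactly when all the lower digits equal $1$. Thus $\mathrm{NEXT}$ carries~(\ref{bit}) from $j$ to $j+1$.

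Set $\lambda(j)=\lfloor\log_2 j\rfloor$ and $h(m)=\lambda(\lambda(\lambda(m)))$; the latter is defined for $m\geq 4$. By~(\ref{bit}), for $1\leq j\leq m$, the number $\lambda(j)$ is the largest $i\in A$ with $D(i,j)$, and an element $j\in A$ is even if and only if $D(0,j)$ fails. Also, $0$ and $m$ are the least and the greatest elements of $A$. Hence there is a FO formula $\mathrm{EVEN}$ that holds for a counter of value $m$ exactly when $h(m)$ is even. Our sentence is
$$
\phi=\exists X\,\exists z\,\,[X(z)\wedge\mathrm{SIZE}\wedge\mathrm{ORDER}\wedge\mathrm{NEXT}\wedge\mathrm{BLOCKED}\wedge\mathrm{EVEN}].
$$
It depends only on $\ell$, and its only monadic variable is $X$. Calling a counter $(X,z)$ blocked when $X$ is, we see that $\phi$ says: {\it there is a blocked counter whose value $m$ has even $h(m)$}.

We need two lemmas, the first of which is deterministic.

\begin{lemma}
If $G$ is not complete and has no blocked set of at most $25\ell$ vertices, then $G$ has a blocked counter.
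\label{existence}
\end{lemma}

\begin{lemma}
Let $\alpha\in(0,1-\delta)$ and $\beta=\min\{\frac{\alpha}{2},\frac{\delta}{4}\}$. Then a.a.s.\ $G(n,n^{-\alpha})$ has no blocked set of at most $n^{\beta}$ vertices.
\label{extension}
\end{lemma}

We first deduce Theorem~\ref{main}. Put $t_k=2^{2^{2^k}}$, so that $h(m)=k$ if and only if $t_k\leq m<t_{k+1}$. Let $n=t_{k+1}$ and $k\to\infty$. A.a.s.\ the graph $G=G(n,n^{-\alpha})$ is not complete and satisfies the conclusion of Lemma~\ref{extension}. Assume that this is the case and that $k$ is large.

By Lemma~\ref{existence}, $G$ has a blocked counter. By~(\ref{size}), the value $m$ of {\it every} blocked counter satisfies $\ell(m+2)^2>n^{\beta}$. Since $t_k=2^{\sqrt{\log_2 n}}=n^{o(1)}$, this forces $m\geq t_k$. Trivially $m<n=t_{k+1}$, and so $h(m)=k$. Therefore $G\models\phi$ if and only if $k$ is even. Thus, for $n=t_{k+1}$, the probability of $\phi$ tends to $1$ along even $k$ and to $0$ along odd $k$. $\Box$

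\subsection{Proof of Lemma~\ref{existence}}

Let $X$ be the blocked set at which the process of Section~\ref{process} stops, and let $z=v_{m+1}$ be the last of the chosen vertices $v_j$. The graph $G[X]$ consists precisely of $v_0,\ldots,v_{m+1}$ and the added arrows, whose sets of inner vertices are pairwise disjoint. There is one added arrow of type $d_i(j)$ from $v_i$ to $v_j$ for every $i<j\leq m$, and at most one from each $v_i$, $i\leq m$, to $z$. Counting as in~(\ref{size}), we get $25\ell<|X|\leq\ell(m+2)^2$, so $m\geq 4$. In $G[X]$, the vertices $v_0,\ldots,v_m$ have degree at least $m$, and the inner vertices have degree at most $3$. Hence $A=\{v_0,\ldots,v_m\}$.

We claim that the links are exactly the added arrows, with the same directions and types. The path of a link leaves its first node along some added arrow. It cannot enter the flag of that arrow, which is a dead end and not a node. So it follows the path of the arrow to its other end, and this takes all $\ell$ edges. The flag of the link is then the flag of the added arrow. This flag is attached at distance $1$ or $2$ from the start of the added arrow and at distance at least $\ell-2\geq 3$ from its end, so the directions and the types agree.

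The claim gives $\mathrm{SIZE}$ and $\mathrm{ORDER}$, with $v_i\prec v_j$ if and only if $i<j$. As $d_i(j)=1$ implies $i<j$, it also shows that $D(v_i,v_j)$ is equivalent to $d_i(j)=1$ for all $i,j\leq m$. This gives $\mathrm{NEXT}$. $\Box$

\subsection{Proof of Lemma~\ref{extension}}

Let $p=n^{-\alpha}$, and let $n$ be large. Fix a set $X$ with $|X|\leq n^{\beta}$, distinct $x,y\in X$, and $b\in\{0,1\}$. All estimates below are uniform in these choices. We make many independent attempts to find an $X$-free arrow of type $b$ from $x$ to $y$.

Set $s=\lceil n^{2\beta}\rceil$ and $N=\lfloor n/(2\ell s)\rfloor$. Outside $X$, choose $s$ disjoint {\it blocks}, each a union of $\ell$ disjoint sets of size $N$. Since $1-2\beta-\alpha>\delta/2$ and $(\ell-1)\delta\geq 2$,
\begin{equation}
Np\geq n^{\delta/2}\to\infty,\qquad (Np)^{\ell-1}p\geq n^{1-\alpha}\to\infty.
\label{growth}
\end{equation}

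Consider one block $W_1\cup\ldots\cup W_{\ell}$. Let $Z$ be the number of $X$-free arrows of type $b$ from $x$ to $y$ with $(w_1,\ldots,w_{\ell})\in W_1\times\ldots\times W_{\ell}$, and put $\mu=N^{\ell}p^{\ell+1}$. A given tuple is counted when $\ell+1$ prescribed pairs are edges and at most $\ell(|X|+\ell)$ other prescribed pairs are non-edges. As $p|X|\leq n^{-\alpha/2}$,
$$
{\sf E}Z\geq\mu(1-p)^{\ell(|X|+\ell)}=(1-o(1))\mu.
$$
For $I\subseteq\{1,\ldots,\ell\}$, let $F_I$ be the forest that an arrow of type $b$ induces on $\{x,y\}\cup\{w_i:\,i\in I\}$, and let $e(I)$ be its number of edges. At most $N^{2\ell-|I|}$ pairs of tuples agree exactly in the coordinates from $I$, and the two arrows of such a pair have $2(\ell+1)-e(I)$ edges in total. Ignoring the non-edges, we get
$$
{\sf E}Z^2\leq\mu^2\sum_{I}N^{-|I|}p^{-e(I)}.
$$
The term with $I=\varnothing$ equals $1$. Let $I\neq\varnothing$. If $F_I$ is disconnected, then $e(I)\leq|I|$, and the term is at most $(Np)^{-1}$. If $F_I$ is connected, then $e(I)=|I|+1$, and $|I|\geq\ell-1$ because $F_I$ contains the path from $x$ to $y$. In this case the term is at most $(Np)^{-(\ell-1)}p^{-1}$. By~(\ref{growth}), the sum is $1+o(1)$. So, by the Cauchy--Schwarz inequality,
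$$
{\sf P}(Z>0)\geq\frac{({\sf E}Z)^2}{{\sf E}Z^2}\geq\frac12.
$$

The event $Z>0$ depends only on the pairs of vertices that lie inside the block or join the block to $X$. These sets of pairs are disjoint for different blocks, so all $s$ attempts fail with probability at most $2^{-s}$. There are at most $2n^{n^{\beta}+2}$ choices of $X,x,y,b$. Hence the probability that some set of at most $n^{\beta}$ vertices is blocked is at most
$$
2n^{n^{\beta}+2}\,2^{-n^{2\beta}}\to 0.\qquad\Box
$$

\end{document}
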